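\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath,enumerate,hyperref}

\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{question*}{Question}

\title{Boundary rigidity for composition operators with subnormal adjoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1988, Cowen and Kriete described the composition operators on $H^2$ with subnormal adjoint, under the assumption that the symbol is smooth at its Denjoy-Wolff point. We solve the problem for arbitrary symbols, and show that no further examples exist. Already $2$-hyponormality of the adjoint forces the symbol to be one of the linear fractional maps of Cowen and Kriete, while hyponormality does not. On every standard weighted Bergman space we prove that a subnormal adjoint has a linear fractional symbol, and for non-integer weights we list all such symbols. The missing smoothness is obtained from positivity of kernel functions, one order at a time, in a way that resembles higher order Carath\'eodory-Julia theory.
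\end{abstract}

\maketitle

\tableofcontents

\section{Background}

\subsection{Composition operators and subnormality.}

Write $\D$ for the open unit disk and $\T$ for its boundary. For $\gamma>0$, let $\h_\gamma$ be the Hilbert space of analytic functions on $\D$ with kernel functions
\[ k_w(z) = (1-\conj{w}z)^{-\gamma}, \quad z,w \in \D. \]
Thus $\h_1$ is the Hardy space $H^2$, and $\h_{\alpha+2}$ is the weighted Bergman space $A^2_\alpha$ for $\alpha>-1$. An analytic map $\varphi:\D\to\D$ induces the composition operator $C_\varphi f = f\circ\varphi$. It is bounded on $\h_\gamma$ if $\gamma\geq 1$, and for $\gamma<1$ we consider only those symbols for which it is bounded. The adjoint satisfies
\begin{equation}\label{E:Adjoint}
C_\varphi^* k_w = k_{\varphi(w)}.
\end{equation}
The book \cite{CM} is a general reference for this material.

A bounded operator $S$ is \textit{subnormal} if it is the restriction of a normal operator $N$ to an invariant subspace. It is \textit{$k$-hyponormal} if
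\begin{equation}\label{E:kHypo}
\sum_{i,j=0}^k \ip{S^j u_i}{S^i u_j} \geq 0
\end{equation}
for all vectors $u_0,\ldots,u_k$. The case $k=1$ is ordinary \textit{hyponormality}, $\|S^*u\|\leq\|Su\|$. By the Halmos-Bram criterion \cite{Bram}, $S$ is subnormal if and only if it is $k$-hyponormal for every $k$. For subnormal $S$, the spectral theorem applied to $N^*N$ gives positive measures $\mu_u$ with
\begin{equation}\label{E:Moments}
\|S^n u\|^2 = \int_{[0,\infty)} t^n \, d\mu_u(t), \quad n\geq 0.
\end{equation}
In the opposite direction, we will use the following test from \cite{Agler}.

\begin{thm}{\textbf{(Agler)}}\label{T:Agler}
A contraction $T$ is subnormal if and only if $\sum_{j=0}^n (-1)^j\binom{n}{j}\|T^ju\|^2\geq 0$ for all $n \geq 0$ and all vectors $u$.
\end{thm}

\subsection{Symbols without fixed points. Work of Cowen-Kriete.}

Suppose that $\varphi$ has no fixed point in $\D$. By the theorems of Denjoy-Wolff and Carath\'eodory-Julia (see \cite[Chapter 2]{CM}), its iterates converge to a point $\tau\in\T$, and the non-tangential limit
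\[ s = \lim_{z\to\tau}\frac{\tau-\varphi(z)}{\tau-z} \]
exists and lies in $(0,1]$. Derivatives of higher order need not exist at $\tau$.

Kriete and Trutt proved in \cite{KT} that the Ces\`aro operator is subnormal. Cowen explained this in \cite{Cowen84} through the subnormality of $C_\varphi^*$ for the maps $\varphi(z)=sz+1-s$. The problem of finding all symbols with this property was taken up in \cite{CK}, where the maps
\begin{equation}\label{E:CKMaps}
\varphi(z) = \frac{(r+s)z+(1-s)\tau}{r(1-s)\conj{\tau}z+1+rs}, \quad 0\leq r\leq 1,\ 0<s<1,\ \tau\in\T
\end{equation}
were singled out.

\begin{thm}{\textbf{(Cowen-Kriete)}}\label{T:CK}
Suppose that $\varphi$ has no fixed point in $\D$, and that it extends analytically to a neighbourhood of its Denjoy-Wolff point. Then $C_\varphi^*$ is subnormal on $H^2$ if and only if $\varphi$ has the form \eqref{E:CKMaps}.
\end{thm}

Cowen and Kriete also showed that if $\varphi$ fixes a point of $\D$, then hyponormality of $C_\varphi^*$ forces $\varphi(z)=az$. What their work leaves open is the case of a symbol which is not smooth at $\tau$. Cowen transferred the examples \eqref{E:CKMaps} to $\h_\gamma$ for integer $\gamma$ in \cite{Cowen92}. Richman obtained in \cite{Richman} a counterpart of Theorem~\ref{T:CK} for the Bergman space $\h_2$, again under a smoothness assumption. To the best of our knowledge, the assumption has not been removed in any of these spaces.

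\subsection{Kernel norms and boundary regularity. Work of Luo-Malman.}

By \eqref{E:Adjoint}, the quotient $\|C_\varphi^*k_z\|/\|k_z\|$ is a negative power of
\begin{equation}\label{E:HbNorm}
\frac{1-|\varphi(z)|^2}{1-|z|^2},
\end{equation}
which is the squared norm of the kernel function at $z$ in the de Branges-Rovnyak space $\h(\varphi)$. Sarason \cite{Sarason} derived the Carath\'eodory-Julia Theorem from the observation that a bounded sequence of such kernels has a weak limit, a \textit{boundary kernel}.

Extending results of Ahern and Clark \cite{AC} and later authors, Luo and Malman \cite{LM} recently proved a version of all orders. The kernels for the $m$-th derivative in $\h(\varphi)$ are bounded on an approach region if and only if the integrals $\int|1-\conj{w}z|^{-2m-2}\,dM(w)$ are bounded there, where $M$ is a positive measure built from the factorization of $\varphi$. In that case $\varphi,\varphi',\ldots,\varphi^{(2m)}$ have limits within the region. Their proof expands a kernel norm, isolates a principal term which is a \textit{positive} integral, absorbs the other terms, and proceeds by induction on the order.

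We do not need their theorem itself, but like them we compare a kernel norm with a positive integral. Our argument turns a one-sided bound on a kernel norm into boundary regularity of $\varphi$, and subnormality supplies one-sided bounds of every order.

\section{Main results}

\subsection{The Hardy space.}

Our first result settles the problem on $H^2$. No assumption is made on the boundary behavior of $\varphi$.

\begin{mainthm}\label{T:A}
Let $\varphi:\D\to\D$ be analytic. The following conditions are equivalent.
\begin{enumerate}[(i)]
\item $C_\varphi^*$ is subnormal on $H^2$.
\item $C_\varphi^*$ is $2$-hyponormal on $H^2$.
\item Either $\varphi(z)=az$ with $|a|\leq 1$, or $\varphi$ has the form \eqref{E:CKMaps}.
\end{enumerate}
\end{mainthm}

The implication $(iii)\Rightarrow(i)$ belongs to Cowen and Kriete, as does the idea of testing subnormality on kernel functions. The new content is that $(ii)$ implies $(iii)$.

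\subsection{Weighted Bergman spaces.}

For general $\gamma$ it is convenient to describe linear fractional maps by the equation
\begin{equation}\label{E:LFT}
\frac{1}{1-\conj{\tau}\varphi(z)} - c = \frac1s\Big(\frac{1}{1-\conj{\tau}z}-c\Big), \quad \Re c\leq \tfrac12,\ 0<s<1,\ \tau\in\T.
\end{equation}
The map \eqref{E:CKMaps} fixes $\tau$ and $-\tau/r$, and it has derivative $s$ at $\tau$. It therefore corresponds to $c=r/(1+r)$, so the Cowen-Kriete family is given by $0\leq c\leq 1/2$. The value $c=0$ gives $\varphi(z)=sz+(1-s)\tau$.

\begin{mainthm}\label{T:B}
Let $\gamma>0$, and let $\varphi:\D\to\D$ be analytic with $C_\varphi$ bounded on $\h_\gamma$.
\begin{enumerate}[(i)]
\item If $\gamma$ is not an integer, then $C_\varphi^*$ is subnormal on $\h_\gamma$ if and only if $\varphi(z)=az$ with $|a|\leq1$, or $\varphi(z)=sz+(1-s)\tau$ with $0<s<1$ and $\tau\in\T$.
\item If $\gamma$ is an integer and $C_\varphi^*$ is subnormal on $\h_\gamma$, then $\varphi(z)=az$, or $\varphi$ has the form \eqref{E:LFT} with $c^\gamma\geq0$.
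\end{enumerate}
\end{mainthm}

In every case the symbol is linear fractional. In particular, the smoothness assumption in \cite{Richman} is always satisfied. For integers $\gamma\geq2$, all the values $c\in[0,1/2]$ occur, and we do not decide here which of the other values allowed by $(ii)$ do.

\subsection{Hyponormal adjoints: failure of rigidity.}

The number $2$ in Theorem~\ref{T:A} cannot be lowered.

\begin{mainthm}\label{T:C}
There exists $\delta_0>0$ with the following property. Let $q\not\equiv0$ be analytic for $\Re\xi>0$ and satisfy $|q(\xi)|\leq(1+|\xi|)^{-1}$ there. If $0<\delta<\delta_0$, then
\[ \frac{1}{1-\varphi(z)} = \frac{4}{1-z}-\frac35+\delta\, q\Big(\frac1{1-z}\Big) \]
defines a self-map $\varphi$ of $\D$ for which $C_\varphi^*$ is hyponormal on $H^2$, but not $2$-hyponormal.
\end{mainthm}

The choice $q(\xi)=\frac12(1+\xi)^{-1}$ gives a rational symbol of degree two. The choice $q(\xi)=\frac12(1+\xi)^{-1}e^{-\sqrt{\xi}}$ gives a symbol which is not analytic at its Denjoy-Wolff point. Hyponormal adjoints thus form an infinite-dimensional family, and the following remains open.

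\begin{question*}
Is there a geometric description of the symbols $\varphi$ for which $C_\varphi^*$ is hyponormal on $H^2$?
\end{question*}

\section{Proof of Theorem A}

The proof has three stages. Hyponormality gives a one-sided bound on \eqref{E:HbNorm}, from which we obtain the growth of the orbits up to a bounded error. Next, $2$-hyponormality produces a positive kernel whose boundary kernel vanishes, and this says that the orbits satisfy a linear recurrence. A second boundary kernel then identifies the symbol. Most of this will be needed again for Theorem~\ref{T:B}, so $\gamma>0$ is arbitrary unless stated otherwise. We write $S=C_\varphi^*$ throughout.

\subsection{Passing to a half-plane.}\label{S:HalfPlane}

We first recall the case of an interior fixed point, treated in \cite{CK}. Let $S$ be hyponormal and $\varphi(a)=a\in\D$. An eigenvector of a hyponormal operator is an eigenvector of its adjoint, with the conjugate eigenvalue. Since $Sk_a=k_a$, we get $k_a\circ\varphi=k_a$. If $a\neq0$, then $k_a$ is injective near $a$, and $\varphi$ is the identity. If $a=0$, then $Sz=\conj{\varphi'(0)}z$, and so $\varphi=S^*z=\varphi'(0)z$. Conversely, $C_\varphi$ is diagonal, hence normal, when $\varphi(z)=az$.

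From now on $\varphi$ has no fixed point in $\D$. After a rotation we have $\tau=1$. The variable $\xi=1/(1-z)$ ranges over the half-plane
\[ \Pi=\{\xi\in\C:\Re\xi>1/2\}, \]
and we use it to index the kernel functions. Then $\ip{k_\eta}{k_\xi}=K(\xi,\eta)^\gamma$, where
\begin{equation}\label{E:K}
K(\xi,\eta)=\frac{\xi\conj\eta}{\xi+\conj\eta-1}=c+\frac{(\xi-c)(\conj\eta-c)+c(1-c)}{\xi+\conj\eta-1}
\end{equation}
for every real $c$. The symbol becomes a self-map $\Phi$ of $\Pi$, and $\Phi(\xi)/\xi\to\lambda:=1/s$ as $\xi\to\infty$ non-tangentially. Equation \eqref{E:LFT} now reads
\begin{equation}\label{E:Affine}
\Phi(\xi)=\lambda(\xi-c)+c.
\end{equation}
We write $\Phi^n$ for the iterates, and $\xi_n=\Phi^n(\xi)$, $\eta_n=\Phi^n(\eta)$. The hyperbolic distance of curvature $-1$ is denoted by $\rho$, and $E$ is the shift on sequences, $(Ea)_n=a_{n+1}$. We write $L\succeq0$ if $L$ is a positive semidefinite kernel.

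To a real polynomial $P(t)=\sum_ib_it^i$ we attach the kernel
\[ L_P(\xi,\eta)=\sum_i b_iK(\xi_i,\eta_i)^\gamma=\sum_ib_i\ip{S^ik_\eta}{S^ik_\xi}. \]
If $P(t)=(\sum_{i=0}^kq_it^i)^2$ with real $q_i$, then Embry's substitution $u_i=q_iS^iu$ in \eqref{E:kHypo} (see \cite{Embry}) gives $\sum_i b_i\|S^iu\|^2\geq0$. Hence
\begin{equation}\label{E:LP}
L_P\succeq0 \quad\text{if $S$ is $k$-hyponormal and $P=Q^2$ with $Q$ real, $\deg Q\leq k$.}
\end{equation}

\subsection{Necessity.}

We will use two lemmas, whose proofs are postponed to Section~\ref{S:Aux}.

\begin{lem}\label{L:Orbits}
If $S$ is hyponormal, then $\lambda>1$, and there is an analytic function $h$ on $\Pi$ such that $\Re h>0$, $h\circ\Phi=\lambda h$, and
\[ \xi_n=\lambda^nh(\xi)+O(1), \quad n\to\infty, \]
locally uniformly in $\Pi$.
\end{lem}

\begin{lem}\label{L:Constant}
Let $\gamma$ be an integer and let $S$ be $\gamma$-hyponormal. Suppose that there is a function $d$ on $\Pi$ with
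\begin{equation}\label{E:TwoTerms}
\xi_n=\lambda^nh(\xi)+d(\xi), \quad \xi\in\Pi,\ n\geq0.
\end{equation}
Then \eqref{E:Affine} holds for a constant $c$ with $c^\gamma\geq0$ and $\Re c\leq1/2$.
\end{lem}

The implication $(i)\Rightarrow(ii)$ in Theorem~\ref{T:A} is part of the Halmos-Bram criterion. To prove $(ii)\Rightarrow(iii)$, let $\gamma=1$, let $S$ be $2$-hyponormal, and set
\[ P(t)=(t-1)^2(t-\lambda)^2=\sum_{i=0}^4b_it^i. \]
Fix $\xi\in\Pi$. By Lemma~\ref{L:Orbits}, the sequence
\[ a_n=K(\xi_n,\xi_n)-\lambda^n\frac{|h(\xi)|^2}{2\Re h(\xi)} \]
is bounded. Since $P(\lambda)=0$, we have $L_P(\xi_n,\xi_n)=(P(E)a)_n$. This is the second difference of the bounded sequence $(E-\lambda)^2a$, and it is non-negative by \eqref{E:LP}. A bounded convex sequence converges, so
\[ \lim_{n\to\infty}L_P(\xi_n,\xi_n)=0. \]
By the Cauchy-Schwarz inequality for $L_P$, it follows that $L_P(\xi_n,\eta)\to0$ for each $\eta\in\Pi$.

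We can also compute this limit directly. Since $K(\xi,\eta)\to\conj\eta$ as $\xi\to\infty$,
\[ L_P(\xi_n,\eta)=\sum_{i=0}^4b_iK(\xi_{n+i},\eta_i)\longrightarrow\sum_{i=0}^4b_i\conj{\eta_i}. \]
Hence $\sum_ib_i\eta_i=0$ for all $\eta\in\Pi$. Applying this to each point of an orbit, we see that $P(E)$ annihilates $(\eta_n)_n$, and therefore also the bounded sequence $(\eta_n-\lambda^nh(\eta))_n$. The kernel of $P(E)$ is spanned by the sequences $1$, $n$, $\lambda^n$ and $n\lambda^n$, and its only bounded members are the constants. Thus \eqref{E:TwoTerms} holds. By Lemma~\ref{L:Constant}, $\Phi$ has the form \eqref{E:Affine} with $0\leq c\leq1/2$, which is $(iii)$.

\subsection{Sufficiency.}\label{S:Suff}

For completeness we include a proof of the known converse. Let $\Phi$ be given by \eqref{E:Affine} with $\lambda>1$ and $0\leq c\leq1/2$, and set $h(\xi)=\xi-c$. Since $\Re(h(\xi)+\conj{h(\eta)})>1-2c$, formula \eqref{E:K} gives
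\[ K(\xi_n,\eta_n)=c+\Big(\lambda^{2n}h(\xi)\conj{h(\eta)}+c(1-c)\Big)\sum_{j=0}^\infty\frac{(1-2c)^js^{(j+1)n}}{(h(\xi)+\conj{h(\eta)})^{j+1}}. \]
The kernel $(x+\conj y)^{-a}$ is positive semidefinite on the right half-plane for each $a>0$, and products of such kernels are positive semidefinite. For every integer $\gamma$ we therefore have an absolutely convergent expansion
\begin{equation}\label{E:PosExp}
K(\xi_n,\eta_n)^\gamma=\sum_jt_j^nG_j(\xi,\eta), \quad 0<t_j\leq\lambda^\gamma,\ G_j\succeq0.
\end{equation}
If $c=0$, then $K(\xi_n,\eta_n)^\gamma=\lambda^{\gamma n}\xi^\gamma\conj\eta^{\,\gamma}(\xi+\conj\eta-s^n)^{-\gamma}$, and the binomial series gives \eqref{E:PosExp} for every $\gamma>0$.

By \eqref{E:PosExp}, if $u$ is a finite combination of kernel functions, then \eqref{E:Moments} holds with a positive measure on $[0,\lambda^\gamma]$. So $T=s^{\gamma/2}S$ is a contraction which satisfies the inequalities of Theorem~\ref{T:Agler} on a dense set, and hence everywhere. Thus $S$ is subnormal. This proves $(iii)\Rightarrow(i)$ in Theorem~\ref{T:A}, and also the sufficiency in Theorem~\ref{T:B}$(i)$.

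\subsection{Proofs of the auxiliary lemmas.}\label{S:Aux}

\begin{proof}[Proof of Lemma~\ref{L:Orbits}]
\textit{Step 1: a one-sided bound.} Hyponormality gives $\|Su\|^2\leq\|u\|\|S^2u\|$. With $u=S^nk_\xi$, this shows that the ratios
\[ K(\xi_{n+1},\xi_{n+1})/K(\xi_n,\xi_n) \]
are non-decreasing in $n$. Their limit equals $\lim_nK(\xi_n,\xi_n)^{1/n}$, which we now estimate. We have $K(\xi,\xi)\leq e^{\rho(1,\xi)}$, since $1\in\Pi$ corresponds to $0\in\D$. For any $x\in\Pi$, the Schwarz-Pick lemma gives
\[ \rho(1,\xi_n)\leq\rho(1,x)+\rho(x,\xi)+n\rho(x,\Phi(x)). \]
Moreover, since $\Phi(x)/x\to\lambda$,
\begin{equation}\label{E:StepLimit}
\rho(x,\Phi(x))\to\log\lambda \quad\text{as } x\to+\infty \text{ along the real axis.}
\end{equation}
So all the ratios are at most $\lambda$. In particular,
\begin{equation}\label{E:OneSided}
K(\Phi(\xi),\Phi(\xi))\leq\lambda K(\xi,\xi), \quad \xi\in\Pi.
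\end{equation}
Equivalently, the quantity \eqref{E:HbNorm} is at least $s$ on all of $\D$. Since $K(\xi_n,\xi_n)\to\infty$ by the Denjoy-Wolff Theorem, we must have $\lambda>1$.

\textit{Step 2: the function $f(\xi)=\Phi(\xi)-\lambda\xi$ is bounded in sectors.} By the Herglotz representation of $\Phi-1/2$, there is a positive measure $\nu$ on the line $\partial\Pi$ such that
\begin{equation}\label{E:Herglotz}
\Re f(\xi)=\big(\Re\xi-\tfrac12\big)I(\xi)-\frac{\lambda-1}{2}, \qquad |f'(\xi)|\leq I(\xi),
\end{equation}
where
\[ I(\xi)=\int_{\partial\Pi}\frac{d\nu(\omega)}{|\xi-\omega|^2}. \]
This positive integral will be the principal term. Fix $\theta\in(-\pi/2,\pi/2)$. For large $r$ and $|t|\leq|\theta|$, the distance $|re^{it}-\omega|$ is comparable to $r+|\omega|$, uniformly in $\omega\in\partial\Pi$. So $I(re^{it})\leq CI(r)$, and integration along a circular arc gives
\begin{equation}\label{E:Arc}
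|f(re^{it})-f(r)|\leq CrI(r), \quad |t|\leq|\theta|.
\end{equation}

Since $1/K(\xi,\xi)=2\Re(1/\xi)-|\xi|^{-2}$, inequality \eqref{E:OneSided} implies
\[ 2\Re\frac1{\Phi(\xi)}\geq s\Big(2\Re\frac1\xi-\frac1{|\xi|^2}\Big), \quad\text{that is,}\quad \Re\frac{f(\xi)}{\xi\Phi(\xi)}\leq\frac1{2|\xi|^2}. \]
Inserting $\Phi(\xi)=\lambda\xi(1+o(1))$, we obtain
\begin{equation}\label{E:Ray}
\Re\big(e^{-2i\theta}f(re^{i\theta})\big)\leq\frac\lambda2+o(1)|f(re^{i\theta})|, \quad r\to\infty.
\end{equation}
For $\theta=0$, this and \eqref{E:Herglotz} give
\begin{equation}\label{E:Principal}
rI(r)\leq C+o(1)|f(r)|.
\end{equation}
For $\theta=\pm\pi/4$, the left side of \eqref{E:Ray} is $\pm\Im f(re^{i\theta})$, so \eqref{E:Arc} gives
\[ |\Im f(r)|\leq C+CrI(r)+o(1)|f(r)|. \]
Also $|\Re f(r)|\leq C+rI(r)$ by \eqref{E:Herglotz}. Combining these estimates with \eqref{E:Principal}, we find $|f(r)|\leq C+o(1)|f(r)|$. Hence $f(r)$ and $rI(r)$ are bounded as $r\to\infty$. By \eqref{E:Arc}, $f$ is bounded on each set of the form $\{\xi:|\xi|\leq C(\Re\xi-1/2)\}$.

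\textit{Step 3: construction of $h$.} The rest is the classical construction of a linearizing function (compare \cite[Section 2.4]{CM}). Let $\xi$ range over a compact subset of $\Pi$, and put $y_n=\Re\xi_n-1/2$. By \eqref{E:Herglotz}, $y_{n+1}\geq\lambda y_n$. Since $\rho(\xi_n,\xi_{n+1})\leq\rho(\xi_0,\xi_1)$, we have $|\xi_{n+1}-\xi_n|\leq Cy_n$. Summing a geometric series, we get $|\xi_n|\leq C'y_n$. By Step 2, the values $f(\xi_n)$ are uniformly bounded. Therefore
\[ h(\xi):=\lim_{n\to\infty}s^n\xi_n=\xi+\sum_{k=0}^\infty s^{k+1}f(\xi_k) \]
is analytic in $\Pi$. It satisfies $h\circ\Phi=\lambda h$ and $\Re h(\xi)\geq y_0>0$. Finally,
\[ \xi_n-\lambda^nh(\xi)=\xi_n-h(\xi_n)=-\sum_{k=0}^\infty s^{k+1}f(\xi_{n+k}) \]
is locally uniformly bounded.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:Constant}]
The cases $n=0$ and $n=1$ of \eqref{E:TwoTerms} show that $d(\xi)=\xi-h(\xi)$ is analytic and that $d\circ\Phi=d$. Define kernels $F_j$ by the Taylor expansion at $x=0$
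\begin{equation}\label{E:Generating}
\Bigg(\frac{\big(h(\xi)+xd(\xi)\big)\big(\conj{h(\eta)}+x\conj{d(\eta)}\big)}{h(\xi)+\conj{h(\eta)}+x\big(d(\xi)+\conj{d(\eta)}-1\big)}\Bigg)^\gamma=\sum_{j=0}^\infty F_j(\xi,\eta)x^j.
\end{equation}
For $x=s^n$ the left side equals $s^{\gamma n}K(\xi_n,\eta_n)^\gamma$. Hence
\[ K(\xi_n,\eta_n)^\gamma=\sum_{j=0}^\gamma\lambda^{(\gamma-j)n}F_j(\xi,\eta)+O(s^n). \]
With $P(t)=\prod_{j=1}^\gamma(t-\lambda^j)^2$, it follows that $L_P(\xi_n,\eta_n)\to P(1)F_\gamma(\xi,\eta)$. Since $P(1)>0$, we conclude from \eqref{E:LP} that $F_\gamma\succeq0$. The same limit formula shows that $F_\gamma(\Phi(\xi),\Phi(\eta))=F_\gamma(\xi,\eta)$.

We now use a boundary kernel argument in the manner of \cite{Sarason}. Let $\mathcal F$ be the Hilbert space with reproducing kernel $F_\gamma$. Fix $\eta\in\Pi$ and put $f_m=F_\gamma(\cdot,\eta_m)$. The norms $\|f_m\|_{\mathcal F}^2=F_\gamma(\eta,\eta)$ do not depend on $m$. When $\eta$ is replaced by $\eta_m$, the number $d(\eta)$ is unchanged and $h(\eta)$ is multiplied by $\lambda^m$. So the left side of \eqref{E:Generating} converges to $(h(\xi)+xd(\xi))^\gamma$ as $m\to\infty$, uniformly for $|x|\leq1$. Comparing the coefficients of $x^\gamma$, we get $f_m\to d^\gamma$ pointwise. Thus $d^\gamma\in\mathcal F$, the convergence is weak, and
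\[ \|d^\gamma\|_{\mathcal F}^2=\lim_{m\to\infty}\ip{d^\gamma}{f_m}_{\mathcal F}=\lim_{m\to\infty}d(\eta_m)^\gamma=d(\eta)^\gamma. \]
The left side is non-negative and does not depend on $\eta$. Hence $d$ is a constant $c$ with $c^\gamma\geq0$. Now $h(\xi)=\xi-c$, and \eqref{E:TwoTerms} with $n=1$ is \eqref{E:Affine}. Since $\Re h>0$ on $\Pi$, we have $\Re c\leq1/2$.
\end{proof}

\section{Proof of Theorem B}

By Sections~\ref{S:HalfPlane} and~\ref{S:Suff}, it remains to prove the necessity when $\varphi$ has no fixed point in $\D$. So let $S$ be subnormal on $\h_\gamma$. For large $\gamma$, the bounded error in Lemma~\ref{L:Orbits} is too crude to make a boundary kernel vanish. We first improve that lemma to an expansion of all orders, and then show that the expansion terminates.

\subsection{Termination of the expansion.}

Set $v_n(\xi)=\lambda^n/\xi_n$, so that
\begin{equation}\label{E:vn}
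s^{\gamma n}K(\xi_n,\xi_n)^\gamma=\big(2\Re v_n(\xi)-s^n|v_n(\xi)|^2\big)^{-\gamma}.
\end{equation}

\begin{lem}\label{L:Expansion}
There are analytic functions $g_0=1/h,g_1,g_2,\ldots$ on $\Pi$ with $g_j\circ\Phi=s^{j+1}g_j$ such that, for every $N\geq1$,
\begin{equation}\label{E:Expansion}
v_n=\sum_{j=0}^{N-1}s^{jn}g_j+O(s^{Nn}), \quad n\to\infty,
\end{equation}
locally uniformly in $\Pi$.
\end{lem}

We assume the lemma for the moment. For an integer $J\geq0$, let
\[ P(t)=P_J(t)=\prod_{j=0}^J(t-\lambda^{\gamma-j})^2=\sum_ib_it^i. \]
Fix $\xi\in\Pi$. By \eqref{E:vn} and \eqref{E:Expansion}, the sequence $K(\xi_m,\xi_m)^\gamma$ is a linear combination of $\lambda^{(\gamma-j)m}$, $0\leq j\leq J$, up to an error $O(\lambda^{(\gamma-J-1)m})$. Only the error contributes to $L_P(\xi_m,\xi_m)$. By \eqref{E:LP} and the Cauchy-Schwarz inequality,
\begin{equation}\label{E:Decay}
L_P(\xi_m,\eta)=O\big(\lambda^{(\gamma-J-1)m/2}\big), \quad m\to\infty,
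\end{equation}
for each $\eta\in\Pi$. On the other hand,
\[ K(\xi,\eta)^\gamma=\conj\eta^{\,\gamma}-\gamma\,\conj\eta^{\,\gamma}(\conj\eta-1)\,\xi^{-1}+O(|\xi|^{-2}), \quad \xi\to\infty, \]
and $1/\xi_{m+i}=s^{m+i}/h(\xi)+O(s^{2m})$. Therefore
\begin{equation}\label{E:TwoSums}
\conj{L_P(\xi_m,\eta)}=\sum_ib_i\eta_i^\gamma-\frac{\gamma s^m}{\conj{h(\xi)}}\sum_ib_is^i\eta_i^\gamma(\eta_i-1)+O(s^{2m}).
\end{equation}
If $J=\lfloor\gamma\rfloor$, then \eqref{E:Decay} tends to zero, and the first sum in \eqref{E:TwoSums} vanishes. If $J=\lfloor\gamma\rfloor+2$, then \eqref{E:Decay} is $o(s^m)$, and both sums vanish. This holds for all $\eta$, so in particular along orbits. We conclude that $P_{\lfloor\gamma\rfloor}(E)$ annihilates the sequence $\eta_n^\gamma$, and that $P_{\lfloor\gamma\rfloor+2}(E)$ annihilates the sequence $s^n\eta_n^\gamma(\eta_n-1)$.

Fix $\eta$ and put $w_n=s^n\eta_n=1/v_n(\eta)$. By what we have just shown, both $w_n^\gamma$ and $w_n^\gamma(w_n-s^n)$ are finite sums of terms $(\alpha_j+\alpha_j'n)s^{jn}$, and for $w_n^\gamma$ only $0\leq j\leq\lfloor\gamma\rfloor$ occur. By Lemma~\ref{L:Expansion}, both sequences have asymptotic expansions in powers of $s^n$ with constant coefficients. Comparing terms in order of increasing $j$, we see that all $\alpha_j'$ vanish. So there are polynomials $A$ and $B$ with
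\[ w_n^\gamma=A(s^n), \qquad w_n^\gamma(w_n-s^n)=B(s^n), \qquad \deg A\leq\lfloor\gamma\rfloor, \]
and $A(0)=h(\eta)^\gamma\neq0$. The rational function $Q(x)=x+B(x)/A(x)$ satisfies $Q(s^n)=w_n$ and $Q(0)=h(\eta)$. By the identity theorem, $Q^\gamma=A$ near $0$. Hence
\[ \gamma\,\frac{Q'}{Q}=\frac{A'}{A} \]
as rational functions. The residues on the right are positive, so $Q$ has no poles in $\C$ and is a polynomial. Summing the residues, we get
\[ \gamma\deg Q=\deg A\leq\lfloor\gamma\rfloor. \]

If $\gamma$ is not an integer, then $Q$ is constant. Thus $\eta_n=\lambda^n\eta$ for every $\eta$, which is \eqref{E:Affine} with $c=0$. If $\gamma$ is an integer, then $\deg Q\leq1$. This is \eqref{E:TwoTerms}, and Lemma~\ref{L:Constant} completes the proof of Theorem~\ref{T:B}.

\subsection{Proof of the expansion lemma.}

We use induction on $N$. The case $N=1$ follows from Lemma~\ref{L:Orbits}. Suppose that $g_0,\ldots,g_{N-1}$ have been found, and write
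\[ v_n=\sum_{j=0}^{N-1}s^{jn}g_j+s^{Nn}r_n, \]
where the analytic functions $r_n$ are locally uniformly bounded. From $v_n\circ\Phi=sv_{n+1}$ we get
\begin{equation}\label{E:rnShift}
r_n\circ\Phi=s^{N+1}r_{n+1}.
\end{equation}
We must show that $r_n$ converges to a function $g_N$, with error $O(s^n)$.

\textit{Step 1: the positive principal term.} By \eqref{E:Moments}, the left side of \eqref{E:vn} equals $\int t^n\,d\mu_\xi(t)$ for a positive measure $\mu_\xi$ on $[0,\infty)$. Taylor's formula applied to the right side gives
\begin{equation}\label{E:Taylor}
\int t^n\,d\mu_\xi(t)=\sum_{j=0}^Ns^{jn}A_j(\xi)-s^{Nn}W(\xi)\Re r_n(\xi)+O(s^{(N+1)n}).
\end{equation}
Here the $A_j$ are real functions independent of $n$, the function $W=2\gamma(2\Re g_0)^{-\gamma-1}$ is positive and continuous, and the error is locally uniform.

A positive measure on $[0,\infty)$ with bounded moments lives on $[0,1]$, and its mass at $1$ is the limit of the moments. We apply this to $\mu_\xi$, remove the mass at $1$, dilate by the factor $\lambda$, and repeat. By \eqref{E:Taylor}, we find that the restriction of $\mu_\xi$ to $(s^N,\infty)$ consists of the masses $A_j(\xi)$ at the points $s^j$, $0\leq j<N$. What remains of \eqref{E:Taylor} is
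\[ A_N(\xi)-W(\xi)\Re r_n(\xi)+O(s^n)=\int_{[0,s^N]}(t/s^N)^n\,d\mu_\xi(t). \]
The right side is non-increasing in $n$. Hence $\Re r_n$ converges pointwise, and
\begin{equation}\label{E:ReBound}
\Re r_n\leq\lim_{m\to\infty}\Re r_m+O(s^n)
\end{equation}
locally uniformly.

\textit{Step 2: convergence of $r_n$.} Put $\beta_n=\Im r_n(1)$. By Montel's theorem and the convergence of the real parts, $r_n-i\beta_n$ converges locally uniformly. Evaluating at $\Phi(1)$ and using \eqref{E:rnShift}, we see that $\beta_n-s^{N+1}\beta_{n+1}$ converges. Since $(\beta_n)_n$ is bounded,
\[ \beta_n=\sum_{k=0}^\infty s^{(N+1)k}\big(\beta_{n+k}-s^{N+1}\beta_{n+k+1}\big), \]
and so $\beta_n$ converges too. Thus $r_n$ converges locally uniformly to an analytic function $g_N$, and $g_N\circ\Phi=s^{N+1}g_N$ by \eqref{E:rnShift}.

\textit{Step 3: the rate.} Let $R=r_0-g_N$. By \eqref{E:rnShift} and \eqref{E:ReBound},
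\begin{equation}\label{E:R}
R\circ\Phi^n=s^{(N+1)n}(r_n-g_N), \qquad \Re R\circ\Phi^n\leq O(s^{(N+2)n})
\end{equation}
locally uniformly. We turn the one-sided estimate into a two-sided one. By \eqref{E:StepLimit}, there is a point $x\in\Pi$ with $\rho(x,\Phi(x))<2\log\lambda$. Choose a hyperbolic disk $U$, relatively compact in $\Pi$ and containing $x$ and $\Phi(x)$, so large that its own hyperbolic distance $\rho_U$ satisfies
\[ \sigma:=\exp\rho_U(x,\Phi(x))<\lambda^2. \]
For a suitable $C$, all the functions $V_n=Cs^{(N+2)n}-R\circ\Phi^n$ have positive real part on $U$. By the Schwarz-Pick lemma, $|V_n(x)|\leq\sigma|V_n(\Phi(x))|$. With $x_n=\Phi^n(x)$, this gives
\[ |R(x_n)|\leq\sigma|R(x_{n+1})|+C's^{(N+2)n}. \]
Iterating $k$ times, we obtain
\[ |R(x_n)|\leq\sigma^k|R(x_{n+k})|+C's^{(N+2)n}\sum_{j=0}^{k-1}(\sigma s^{N+2})^j. \]
Since $N\geq1$, we have $\sigma s^{N+1}<1$. By \eqref{E:R}, the first term on the right tends to zero as $k\to\infty$, and the series converges. Hence $R(x_n)=O(s^{(N+2)n})$.

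The functions $s^{-(N+2)n}R\circ\Phi^n$ are therefore bounded at the point $x$, and their real parts are locally uniformly bounded above. By the Borel-Carath\'eodory inequality, they are locally uniformly bounded. In view of \eqref{E:R}, this says that $r_n=g_N+O(s^n)$, and the induction is complete. \qed

\section{Proof of Theorem C}

In this section $\gamma=1$. The symbol corresponds to
\[ \Phi(\xi)=4\xi-\tfrac35+\delta q(\xi). \]
If $\delta<1/10$, then $\Re\Phi>1$ on $\Pi$, so $\Phi$ is a self-map of $\Pi$. It has no fixed point there, since $\Re\Phi(\xi)>\Re\xi$, and its Denjoy-Wolff point is $\infty$, since $\Phi(\xi)/\xi\to4$. As $q\not\equiv0$ tends to zero at infinity, $\Phi$ is not affine. By Theorem~\ref{T:A}, $S$ is not $2$-hyponormal.

To prove that $S$ is hyponormal, we will factor the form $\ip{Su}{v}$ through an auxiliary Hilbert space, using \eqref{E:K} with three different values of $c$.

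\subsection{The inverse map.}

On the half-plane $\{\Re\xi\geq1/4\}$ we have $|q|\leq1$ and, by Cauchy's estimate, $|q'|\leq4$. For $\eta\in\Pi$ and $\delta<1/10$, the map
\[ \xi\mapsto\frac\eta4+\frac3{20}-\frac\delta4q(\xi) \]
is thus a strict contraction of that half-plane into itself. Its unique fixed point $\Psi(\eta)$ is analytic in $\eta$. By uniqueness, $\Psi(\Phi(\xi))=\xi$ for $\xi\in\Pi$. Moreover,
\[ \Re\Psi\geq\frac14, \qquad \Psi(\eta)=\frac\eta4+\frac3{20}+O\Big(\frac{\delta}{|\eta|}\Big). \]
Here and in the next display the implied constants are absolute. Uniformly on $\Pi$, we get
\[ \big|\Phi(\xi)-\tfrac14\big|^2=16\big|\xi-\tfrac{17}{80}\big|^2+O(\delta), \qquad \big|\Psi(\eta)-\tfrac14\big|^2=\tfrac1{16}\big|\eta-\tfrac25\big|^2+O(\delta). \]
For real $a<b<1/2$ and $\xi\in\Pi$ we have
\[ |\xi-a|^2-|\xi-b|^2\geq(b-a)(1-a-b)>0. \]
Since $\frac15<\frac{17}{80}$ and $\frac13<\frac25$, we may choose $\delta_0\leq1/10$ so that for $\delta<\delta_0$,
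\begin{equation}\label{E:Multipliers}
\big|\Phi(\xi)-\tfrac14\big|\leq4\big|\xi-\tfrac15\big|, \qquad \big|\Psi(\eta)-\tfrac14\big|\leq\tfrac14\big|\eta-\tfrac13\big|, \qquad \xi,\eta\in\Pi.
\end{equation}

\subsection{The factorization.}

Let $Z(\xi,\eta)=(\xi+\conj\eta-1)^{-1}$ be the Szeg\H{o} kernel of $\Pi$. We write $L\preceq L'$ if $L'-L\succeq0$, and we use two standard facts. First, if $m$ is analytic and $|m|\leq1$ on $\Pi$, then
\begin{equation}\label{E:Schur}
m(\xi)\conj{m(\eta)}Z(\xi,\eta)\preceq Z(\xi,\eta).
\end{equation}
Second, if $G$ is analytic on $\Pi$, $\Re G>0$, and $G(\xi)/\xi\to\ell>0$ at infinity, then
\begin{equation}\label{E:EJ}
\frac{1}{G(\xi)+\conj{G(\eta)}}\preceq\frac1\ell\,Z(\xi,\eta).
\end{equation}
This is the estimate used by Elliott and Jury in \cite{EJ}. Indeed, the Herglotz representation gives $(G(\xi)+\conj{G(\eta)})Z(\xi,\eta)-\ell\succeq0$, and one multiplies by the positive kernel on the left of \eqref{E:EJ}.

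Let $H$ be the Hardy space of the right half-plane, normalized to have the kernel functions $\kappa_x(y)=(y+\conj x)^{-1}$. Define vectors in $\C\oplus H\oplus H$ by
\begin{align*}
X(\xi)&=\Big(\tfrac1{\sqrt5},\ \tfrac12\big(\conj{\Phi(\xi)}-\tfrac14\big)\kappa_{\Phi(\xi)-1},\ \tfrac45\kappa_{\Phi(\xi)-1}\Big),\\
Y(\eta)&=\Big(\tfrac{\sqrt5}4,\ 2\big(\conj{\Psi(\eta)}-\tfrac14\big)\kappa_{\Psi(\eta)},\ \tfrac{15}{64}\kappa_{\Psi(\eta)}\Big).
\end{align*}
By \eqref{E:K} with $c=1/4$,
\[ \ip{X(\xi)}{Y(\eta)}=\frac14+\frac{(\Psi(\eta)-\frac14)(\conj{\Phi(\xi)}-\frac14)+\frac3{16}}{\Psi(\eta)+\conj{\Phi(\xi)}-1}=K(\Psi(\eta),\Phi(\xi)). \]
Taking $\eta=\Phi(\omega)$, we obtain
\begin{equation}\label{E:Factor}
\ip{Sk_\xi}{k_\omega}=K(\omega,\Phi(\xi))=\ip{X(\xi)}{Y(\Phi(\omega))}, \quad \xi,\omega\in\Pi.
\end{equation}

Next we apply \eqref{E:EJ} with $G=\Phi-1$ and $\ell=4$, followed by \eqref{E:Multipliers} and \eqref{E:Schur}. This gives
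\[ \ip{X(\eta)}{X(\xi)}\preceq\tfrac15+\Big(\big(\xi-\tfrac15\big)\big(\conj\eta-\tfrac15\big)+\tfrac4{25}\Big)Z(\xi,\eta)=K(\xi,\eta), \]
by \eqref{E:K} with $c=1/5$. In the same way, with $G=\Psi$ and $\ell=1/4$,
\[ \ip{Y(\eta)}{Y(\xi)}\preceq\tfrac5{16}+\Big(\big(\xi-\tfrac13\big)\big(\conj\eta-\tfrac13\big)+\tfrac{225}{1024}\Big)Z(\xi,\eta)\preceq K(\xi,\eta). \]
The last step is \eqref{E:K} with $c=1/3$, together with $\frac5{16}\leq\frac13$ and $\frac{225}{1024}\leq\frac29$.

These two kernel inequalities say that $k_\xi\mapsto X(\xi)$ and $k_\eta\mapsto Y(\eta)$ extend to contractions $\mathcal X$ and $\mathcal Y$ from $H^2$ into $\C\oplus H\oplus H$. By \eqref{E:Factor} and \eqref{E:Adjoint}, for all $u,v\in H^2$,
\[ |\ip{u}{S^*v}|=|\ip{Su}{v}|=|\ip{\mathcal Xu}{\mathcal YSv}|\leq\|u\|\,\|Sv\|. \]
Hence $\|S^*v\|\leq\|Sv\|$, and $S$ is hyponormal. \qed

\end{document}
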